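\documentclass[11pt]{amsart}
\usepackage{fullpage,parskip,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\Ns}{\mathcal N_\star}
\newcommand{\Nt}{\mathcal N_{\rm thr}}
\newcommand{\Ham}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\epsilon}
\newcommand{\ph}{\varphi}
\newcommand{\jx}{\langle x\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\title{Stable resonance-induced bound states and the sharp excitation threshold in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
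We consider the focusing cubic nonlinear Schr\"odinger / Gross--Pitaevskii equation on $\R^3$ with a compactly supported potential $\alpha V$. Following a 1988 suggestion of Rose and Weinstein, Turner and Weinstein asked whether a scattering resonance can induce stable nonlinear bound states when the well is too shallow to have an eigenvalue. We prove that it does, for every Lipschitz $V$ that is negative somewhere and every $\alpha$ slightly below the critical coupling. The $L^2$ norm along the induced branch has exactly one turning point, where the states become orbitally stable. We then prove that this excitation threshold is exactly the threshold for scattering: every solution with smaller $L^2$ norm, and with gradient below a constant independent of $\alpha$, scatters. No symmetry, sign or non-trapping condition is imposed.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns the focusing cubic nonlinear Schr\"odinger / Gross--Pitaevskii equation (NLS/GP) in three space dimensions,
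\begin{equation}\label{nls}
i\partial_t\Psi=H_\alpha\Psi-|\Psi|^2\Psi,\qquad H_\alpha=-\Delta+\alpha V(x),\qquad x\in\R^3 .
\end{equation}
It describes a condensate of attracting bosons in a trap of finite depth $\alpha>0$. Throughout, \emph{$V$ is real-valued, Lipschitz, compactly supported, and negative somewhere.} There is then a critical coupling $\alpha_\star\in(0,\infty)$ such that $H_\alpha$ has an eigenvalue if and only if $\alpha>\alpha_\star$.

The initial value problem is locally well-posed in $H^1(\R^3)$, solutions are unique in $L^\infty_tH^1_x$, and they continue as long as the $H^1$ norm stays bounded \cite{Caz}. The energy and the mass are conserved:
\[
\Ham[\Psi]=\int |\nabla\Psi|^2+\alpha V|\Psi|^2-\tfrac12|\Psi|^4,\qquad \N[\Psi]=\int|\Psi|^2 .
\]

\subsection{Nonlinear bound states}
A nonlinear bound state is a solution $e^{i\ka^2t}\psi(x)$ of \eqref{nls}, so that
\begin{equation}\label{stat}
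(H_\alpha+\ka^2)\psi=|\psi|^2\psi,\qquad 0\ne\psi\in H^1(\R^3).
\end{equation}
It is \emph{orbitally stable} if solutions that start $H^1$-close to $\psi$ stay $H^1$-close to the circle $\{e^{i\theta}\psi\}$ for all time. At the other extreme, a solution \emph{scatters} as $t\to\pm\infty$ if $\|\Psi(t)-e^{-itH_\alpha}\Psi_\pm\|_{H^1}\to0$ for some $\Psi_\pm\in H^1$.

When $V=0$ the equation is $L^2$-supercritical and its solitons are unstable. Any stable state must therefore owe its stability to the potential.

\subsection{Nonlinear bound states via resonances}
For $\alpha>\alpha_\star$, Rose and Weinstein \cite{RW} showed that stable nonlinear bound states bifurcate from the ground state of $H_\alpha$. They suggested that resonances might play a similar role when there is no eigenvalue. Turner and Weinstein confirmed this in one dimension by an ODE gluing construction \cite{TW1}, and then found stability criteria for the resulting states \cite{TW2}. The original three-dimensional question is the last open problem of \cite{TW1}: do the scattering resonances of $H_\alpha$, $\alpha<\alpha_\star$, induce stable nonlinear bound states?

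There is support for this in the physics literature. Moiseyev, Carr, Malomed and Band \cite{MCMB} observed, by variational approximations and numerics, that attraction turns resonances into bound states. Straley and Kolomeisky \cite{SK} argued that a nearly resonant well binds sufficiently many attracting bosons.

\emph{We answer the question affirmatively for every $V$ and all $\alpha<\alpha_\star$ near $\alpha_\star$. The resonance induces a branch of nonlinear bound states whose mass has exactly one critical point, a minimum $\Nt$, and the states beyond it are orbitally stable (Theorem~\ref{thm:branch}). We also show that $\Nt$ is the exact threshold of the dynamics. There is $\eta>0$, independent of $\alpha$, such that all solutions with $\|\nabla\Psi(0)\|_2\le\eta$ and $\N<\Nt$ scatter, while open sets of such data with mass arbitrarily close to $\Nt$ stay trapped forever (Theorem~\ref{thm:scat}).}

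The second result is a continuum counterpart of Weinstein's conjecture that on a lattice all solutions below the excitation threshold disperse \cite{W99}. Earlier large-data scattering theorems for \eqref{nls} rest on the positivity of the usual virial functional. They concern repulsive potentials \cite{Hong}, or solutions of small mass in a well with an eigenvalue \cite{Nak,MMS}. Here the mass is not small, and the usual virial functional has no sign. The threshold is also attained at a turning point of the soliton branch. The cubic--quintic equation shows how delicate this situation is: there, virial positivity is lost before the least massive soliton is reached \cite{KOPV,KMV}.

\subsection{An illustrative calculation}\label{sec:heur}
The following formal calculation serves only as motivation. At $\alpha=\alpha_\star$ there is a positive zero-energy resonance $\ph\sim(\sqrt{4\pi}\,|x|)^{-1}$. Set
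\begin{equation}\label{constants}
m=\int\ph^4,\qquad \Ns=\frac1{2m},\qquad \gamma=\frac{3\Ns}{\pi},\qquad \nu=\Big(1-\frac{\alpha}{\alpha_\star}\Big)\int|\nabla\ph|^2 .
\end{equation}
For small $\nu>0$ the continued resolvent of $H_\alpha$ has a scattering resonance pole (an anti-bound state) at the momentum $-i\nu+O(\nu^2)$; see \cite{KS}. We use $\nu$ in place of $\alpha$ as the parameter.

On the function $ae^{-\ka|x|}\ph$, the action $\Ham+\ka^2\N$ is approximately
\[
(\ka+\nu)a^2-\frac12\Big(m-\frac\ka\pi\log\frac1\ka\Big)a^4 .
\]
Without the logarithm, this is the action of the NLS with an $L^2$-critical nonlinearity concentrated at a point \cite{ADFT,ANO}. Its critical points have mass $\Ns(1+\nu/\ka)$. This decreases in $\ka$, which predicts instability. The logarithm comes from the $|x|^{-1}$ tail of $\ph$, and its coefficient is the same for every $V$. It changes the mass to
\[
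\Ns\Big(1+\frac\nu\ka+\gamma\ka\log\frac1\ka\Big),
\]
which has a minimum and then increases.

\subsection{Outline of the article}
Section~\ref{sec:lin} contains the linear theory. Section~\ref{sec:branch} constructs the branch and determines its stability. Section~\ref{sec:scat} proves the scattering theorem. Section~\ref{sec:disc} explains why $\alpha$ cannot be small and lists open problems.

\subsection*{Conventions}
We write $\langle f,g\rangle=\int fg$, with no complex conjugation, and $B_\rho=\{|x|<\rho\}$. A number $\ka_1>0$ is chosen small depending on $V$. Then $\nu_0>0$ is chosen small depending on $\ka_1$, and $0\le\nu\le\nu_0$. Implicit constants are independent of $\ka_1$ and $\nu$, except in Section~\ref{sec:crit}. The symbol $o(1)$ denotes a quantity that these choices make as small as we wish, uniformly in all other variables.

\section{Some scattering theory near threshold}\label{sec:lin}

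\subsection{The threshold resonance}
The form $\int V|f|^2$ is compact on $\dot H^1(\R^3)$, so the supremum
\[
\alpha_\star^{-1}=\sup\Big\{-\int V|f|^2:\ \|\nabla f\|_2=1\Big\}
\]
is attained. Write $H_\star=H_{\alpha_\star}$. The modulus of a maximizer is a maximizer, and is positive by Harnack's inequality. Hence the kernel of $H_\star$ in $\dot H^1$ is spanned by one positive function $\ph\in C^2$. It is harmonic outside a ball. After normalization, its expansion in spherical harmonics gives $\ph\asymp\jx^{-1}$ and
\begin{equation}\label{phi}
\big|4\pi|x|^2\ph^2-1\big|+|x|\,\big|\nabla(|x|^2\ph^2)\big|\lesssim\jx^{-1},\qquad \int_{|x|=r}\ph^2=1+O(\langle r\rangle^{-2}).
\end{equation}
In particular $\ph\notin L^2$, and $\ph\in L^p$ for $p>3$. A compactly supported potential has no positive eigenvalues, so $H_\alpha$ has no eigenvalues at all when $\alpha\le\alpha_\star$.

Let $\delta=\alpha_\star-\alpha$, so that $\nu=-\delta\int V\ph^2$. Define
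\[
Df=\ph\,\nabla(f/\ph),\qquad Q[f]=\langle H_\alpha f,\bar f\rangle=\|Df\|_2^2-\delta\int V|f|^2 .
\]
The last identity follows by integration by parts. Fix $0\le\ell\in C_c^\infty$ with $\langle\ell,\ph\rangle=1$, and let $q(f)=\langle\ell,f\rangle$. On $\dot H^1$, the nonnegative form $\|Df\|_2^2$ is a compact perturbation of $\|\nabla f\|_2^2$ with kernel $\C\ph$. It is therefore coercive on $\{q=0\}$. Thus
\begin{equation}\label{coer}
\|\nabla(f-q(f)\ph)\|_2\asymp\|Df\|_2,\qquad \|f\|_6\lesssim\|\nabla f\|_2\lesssim|q(f)|+\|Df\|_2 .
\end{equation}
Inserting $f=q(f)\ph+(f-q(f)\ph)$ in $\int V|f|^2$ gives
\begin{equation}\label{Qexp}
Q[f]=\big(1+O(\nu^{1/2})\big)\big(\|Df\|_2^2+\nu|q(f)|^2\big).
\end{equation}

\subsection{Low-energy coordinates}
We allow $\ka$ to be complex, so that Cauchy's estimates will control derivatives. Let
\[
\Sigma=\{\ka\in\C:\ |\arg\ka|<\pi/6,\ \ \nu/2<|\ka|<2\ka_1\},\qquad k=|\ka| .
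\]
For $\ka\in\Sigma$ put $\|f\|_\ka^2=Q[f]+k^2\|f\|_2^2$, and let $\|\cdot\|_{\ka,*}$ be the dual norm on $H^{-1}$. Let $\ph_\ka=c_\ka e^{-\ka|x|}\ph$, where $c_\ka=1+O(k)$ is determined by $q(\ph_\ka)=1$. Every $f\in H^1$ splits as
\begin{equation}\label{split}
f=q(f)\ph_\ka+h,\qquad q(h)=0,\qquad Q[h]\asymp\|\nabla h\|_2^2 .
\end{equation}

\begin{lem}\label{lem:lin}
Let $\ka\in\Sigma$, and let $f,h$ be as in \eqref{split}.
\begin{enumerate}
\item $A(\ka):=\langle(H_\alpha+\ka^2)\ph_\ka,\ph_\ka\rangle=\ka+\nu+O(k^2)$, and $M(\ka):=\int\ph_\ka^4=m-\frac\ka\pi\log\frac1\ka+O(k)$.
\item $|\langle(H_\alpha+\ka^2)\ph_\ka,g\rangle|\lesssim k\|\nabla g\|_2$ for all $g\in H^1$.
\item $\|f\|_\ka\asymp k^{1/2}|q(f)|+\|h\|_\ka$. If $\ka$ is real, $\|f\|_\ka^2=(1+o(1))\big((\ka+\nu)|q(f)|^2+\|h\|_\ka^2\big)$.
\item $\|h\|_4\lesssim k^{-1/4}\|f\|_\ka$, and $\|f\|_p\lesssim k^{-1/2}\|f\|_\ka$ for $\frac{18}5\le p\le6$.
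\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $D\ph_\ka=-\ka\ph_\ka x/|x|$, we have $A=2\ka^2\int\ph_\ka^2-\delta\int V\ph_\ka^2$. The last formula in \eqref{phi} gives the expansion of $A$. For $M$, use $\int_{|x|=r}\ph^4=(4\pi r^2)^{-1}+O(r^{-3})$ and
\[
\int_1^\infty(e^{-4\ka r}-1)\,r^{-2}\,dr=-4\ka\log\tfrac1\ka+O(k).
\]

(2) We have $(H_\star+\ka^2)\ph_\ka=2\ka c_\ka e^{-\ka r}(\partial_r\ph+\ph/r)$. This is $O(k|x|^{-1}\jx^{-2})$, so its $L^{6/5}$ norm is $O(k)$. The same bound holds for $\delta V\ph_\ka$.

(3) For real $\ka$, part (2) gives $\|f\|_\ka^2=A|q(f)|^2+\|h\|_\ka^2+O(\ka|q(f)|\,\|h\|_\ka)$, which proves the claim. In particular $|q(f)|\lesssim k^{-1/2}\|f\|_\ka$. This bound and $\|\ph_\ka\|_\ka\lesssim k^{1/2}$ settle the complex case.

(4) Use (3), $\|\ph_\ka\|_p\lesssim1$, and $\|h\|_p\lesssim\|h\|_2^{\theta}\|\nabla h\|_2^{1-\theta}$ with $\theta=\frac3p-\frac12\le\frac13$.
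\end{proof}

\subsection{Dispersion}
We use the Strichartz estimates for $e^{it\Delta}$, including the endpoint $L^2_tL^6_x$ \cite{KT}. We also use local smoothing:
\begin{equation}\label{ls}
\int_0^1\|e^{-itH_\alpha}f\|^2_{H^{s+1/2}(B_\rho)}\,dt\le C_\rho\|f\|^2_{H^s},\qquad s=0,\tfrac12 .
\end{equation}
For $V=0$ this is in \cite{CS}. The general case follows from Duhamel's formula, since multiplication by $V$ is bounded on $H^s$.

If $0<\alpha<\alpha_\star$, then $Q[f]\ge(1-\alpha/\alpha_\star)\|\nabla f\|_2^2$, so zero is neither an eigenvalue nor a resonance. By Yajima's theorem \cite{Yaj}, the wave operators and their adjoints are then bounded on $L^p$ and $W^{1,p}$ for $1\le p\le\infty$. Hence $e^{-itH_\alpha}$ satisfies the $L^1\to L^\infty$ bound $C|t|^{-3/2}$ and the Strichartz estimates with zero or one derivative. These constants depend on $\alpha$. At $\alpha_\star$ we need the following substitute.

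\begin{lem}\label{lem:rage}
For all $\rho,\sigma>0$ there is $T\ge1$ such that
\[
\frac1T\int_0^T\|De^{-itH_\star}f\|_{L^2(B_\rho)}^2\,dt\le\sigma\|Df\|_2^2\qquad\text{for all }f\in H^1 .
\]
\end{lem}

\begin{proof}
Split $f$ spectrally at a level $\Lambda\ge1$. If $f$ has spectrum in $[\Lambda,\infty)$, then $\|f\|_{H^{1/2}}^2\lesssim\Lambda^{-1/2}\|Df\|_2^2$. Applying \eqref{ls} on unit intervals bounds the left side by $C_\rho\Lambda^{-1/2}\|Df\|_2^2$ for every $T\ge1$. Fix $\Lambda$ large.

Since $H_\star$ is injective, $UH_\star^{1/2}f=Df$ defines an isometry $U$ on $L^2$. If $f$ has spectrum in $[0,\Lambda]$, then $z=f-q(f)\ph$ satisfies $\|\nabla z\|_2+\|H_\star z\|_2\le C_\Lambda\|Df\|_2$. By elliptic regularity, $Df=Dz$ is bounded in $H^1(B_\rho)$. Thus $\mathsf K=1_{B_\rho}U1_{[0,\Lambda]}(H_\star)$ is compact. As $H_\star$ has no eigenvalues, the RAGE theorem \cite[Theorem XI.115]{RS} shows that $\frac1T\int_0^T\|\mathsf Ke^{-itH_\star}g\|_2^2\,dt\to0$, uniformly for $\|g\|_2\le1$.
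\end{proof}

\section{Nonlinear bound states of NLS/GP from the resonance of \texorpdfstring{$H_\alpha$}{H}}\label{sec:branch}

Recall the constants \eqref{constants}, and put $\mu(\ka)=\nu/\ka+\ka\log(1/\ka)$.

\begin{thm}[Stable resonance-induced bound states]\label{thm:branch}
There are $\ka_1,\nu_0>0$, depending only on $V$, such that the following holds for $0\le\nu\le\nu_0$ and all positive $\ka\in[\nu,\ka_1]$.
\begin{enumerate}
\item Equation \eqref{stat} has a positive solution $\psi_\ka$, analytic in $\ka$. Up to phase, it is the unique solution of least action $\Ham+\ka^2\N$. Moreover
\[
\psi_\ka=\sqrt{2\Ns(\ka+\nu)}\;e^{-\ka|x|}\ph+\zeta_\ka,\qquad \|\nabla\zeta_\ka\|_2\lesssim\ka,\quad\|\zeta_\ka\|_2\lesssim\ka^{1/2}.
\]
\item The mass $n(\ka)=\N[\psi_\ka]$ satisfies
\[
n(\ka)=\Ns\Big(1+\frac\nu\ka+\gamma\ka\log\frac1\ka\Big)+O\Big(\frac{\mu(\ka)}{\log(1/\ka)}\Big).
\]
If $\nu>0$, it has exactly one critical point $\ka_c$, a nondegenerate minimum. With $\Nt=n(\ka_c)$, as $\nu\downarrow0$,
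\begin{equation}\label{fold}
\ka_c\sim\sqrt{\frac{2\nu}{\gamma\log(1/\nu)}},\qquad \Nt-\Ns\sim\Ns\sqrt{2\gamma\nu\log(1/\nu)} .
\end{equation}
\item If $\nu>0$, then $\psi_\ka$ is orbitally stable for $\ka>\ka_c$ and unstable for $\ka<\ka_c$. If $\nu=0$, every $\psi_\ka$ is orbitally stable, and $n(\ka)\downarrow\Ns>0$ as $\ka\downarrow0$.
\end{enumerate}
\end{thm}

\subsection{Proof of part 1 of Theorem~\ref{thm:branch}}
For $\ka\in\Sigma$ let $a_\ka=(A/M)^{1/2}$ and $u_\ka=a_\ka\ph_\ka$. Then $|a_\ka|\asymp k^{1/2}$ and $\|u_\ka\|_\ka\lesssim k$. The residual $Y=(H_\alpha+\ka^2)u_\ka-u_\ka^3$ annihilates $\ph_\ka$. Lemma~\ref{lem:lin} and $\ph^3\in L^{6/5}$ therefore give $\|Y\|_{\ka,*}\lesssim k^{3/2}$.

Let $L^0=H_\alpha+\ka^2-3u_\ka^2$, and split $f,f'$ as in \eqref{split}. Lemma~\ref{lem:lin} and Hardy's inequality give
\begin{equation}\label{block}
\langle L^0f,f'\rangle=-2A\,q(f)q(f')+\langle(H_\alpha+\ka^2)h,h'\rangle+O\big(k^{1/2}\|f\|_\ka\|f'\|_\ka\big).
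\end{equation}
Take $f'=-\overline{q(f)}(\bar A/|A|)\ph_\ka+\bar h$. Since $\Re\ka^2\ge k^2/2$, the real part of \eqref{block} is then $\gtrsim\|f\|_\ka^2$. The form is symmetric, so $L^0$ is invertible, with $\|(L^0)^{-1}g\|_\ka\lesssim\|g\|_{\ka,*}$.

By Lemma~\ref{lem:lin}(4), $\|f_1f_2f_3\|_{\ka,*}\lesssim k^{-2}\prod\|f_j\|_\ka$. Hence
\[
v\longmapsto(L^0)^{-1}\big(-Y+3u_\ka v^2+v^3\big)
\]
maps a ball $\|v\|_\ka\le Ck^{3/2}$ into itself, with Lipschitz constant $O(k^{1/2})$. Its fixed point gives a solution of $(H_\alpha+\ka^2)\psi=\psi^3$ of the form
\begin{equation}\label{psi}
\psi_\ka=u_\ka+v_\ka,\qquad\|v_\ka\|_\ka\lesssim k^{3/2}.
\end{equation}
It is holomorphic on $\Sigma$, being a locally uniform limit of holomorphic iterates, and it is real for real $\ka$. The bounds on $\zeta_\ka$ follow from \eqref{coer} and Lemma~\ref{lem:lin}. The operator
\[
L_\ka=H_\alpha+\ka^2-3\psi_\ka^2
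\]
also satisfies \eqref{block}, so it has a uniformly bounded inverse in the same norms. For real $\ka$ it has exactly one negative eigenvalue. We record
\begin{equation}\label{psibounds}
\|\psi_\ka\|_\ka\lesssim k,\qquad |q(\psi_\ka)|\asymp\|\psi_\ka\|_p\asymp k^{1/2}\ \ (\tfrac{18}5\le p\le6),\qquad\|\jx^{-2/3}D\psi_\ka\|_2\lesssim k^{3/2}.
\end{equation}

Let $d(\ka)=\frac12\int\psi_\ka^4$, which is the action of $\psi_\ka$. The next lemma is a stability estimate in the spirit of \cite{BE}. It holds globally and uniformly in $\ka$, because the $L^4$ norm is dominated by the single direction $\ph_\ka$.

\begin{lem}\label{lem:BE}
Let $\ka\in[\nu,\ka_1]$ be positive. Suppose $u\in H^1$, $\|u\|_4=\|\psi_\ka\|_4$ and $q(u)\ge0$. Then $\eps=u-\psi_\ka$ satisfies
\[
\|\eps\|_4\lesssim\ka^{-1/4}\|\eps\|_\ka,\qquad \Ham[u]+\ka^2\N[u]=d(\ka)+(1+o(1))\|\eps\|_\ka^2 .
\]
\end{lem}

\begin{proof}
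Write $\psi_\ka=a\ph_\ka+h_0$ and $\eps=(t-a)\ph_\ka+h$ as in \eqref{split}. Here $a\asymp\ka^{1/2}$, $t=q(u)\ge0$ and $\|h_0\|_4\lesssim\ka^{5/4}$. The function $F(s)=\|s\ph_\ka+h_0\|_4$ is convex, and $(F(a)-F(0))/a\gtrsim1$. Hence
\[
|t-a|\lesssim|F(t)-F(a)|=\big|F(t)-\|u\|_4\big|\le\|h\|_4 .
\]
Lemma~\ref{lem:lin}(4) now gives the first claim.

Expanding $\|u\|_4^4=\|\psi_\ka\|_4^4$ and using $\|\eps\|_4\le2\|\psi_\ka\|_4$, we obtain
\[
\Big|\Re\int\psi_\ka^3\eps\Big|\lesssim\ka\|\eps\|_4^2\lesssim\ka^{1/2}\|\eps\|_\ka^2 .
\]
Finally, $\Ham[u]+\ka^2\N[u]-d(\ka)=\|u\|_\ka^2-\|\psi_\ka\|_\ka^2=\|\eps\|_\ka^2+2\Re\int\psi_\ka^3\eps$.
\end{proof}

By homogeneity, the lemma implies
\begin{equation}\label{sob}
\|u\|_\ka^2\ge\sqrt{2d(\ka)}\,\|u\|_4^2\qquad(u\in H^1),
\end{equation}
with equality only for multiples of $\psi_\ka$. Applied to $|\psi_\ka|$, this shows $\psi_\ka\ge0$, and so $\psi_\ka>0$ by Harnack's inequality. Any solution of \eqref{stat} has $\|\psi\|_\ka^2=\|\psi\|_4^4$ and action $\frac12\|\psi\|_4^4$. By \eqref{sob} this action is at least $d(\ka)$, with equality only if $\psi=e^{i\theta}\psi_\ka$. This proves part 1.

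\subsection{Proof of part 2 of Theorem~\ref{thm:branch}}
The function $\psi_\ka$ is a critical point of the holomorphic functional $\langle(H_\alpha+\ka^2)u,u\rangle-\frac12\int u^4$. The values of this functional at $\psi_\ka$ and $u_\ka$ therefore differ by $O(\|v_\ka\|_\ka^2)$. Thus $d=A^2/(2M)+O(k^3)$. By Lemma~\ref{lem:lin}(1),
\begin{equation}\label{d}
d(\ka)=\Ns\Big[(\ka+\nu)^2+\frac23\gamma\ka^3\log\frac1\ka\Big]+O\Big(\frac{k^2\mu(k)}{\log(1/k)}\Big)\qquad\text{on }\Sigma .
\end{equation}
Here we used $k+\nu\log(1/k)\lesssim\mu(k)/\log(1/k)$.

Criticality also gives $d'(\ka)=2\ka\,n(\ka)$. For real $\ka$ as in the theorem, the disc of radius $\ka/4$ about $\ka$ lies in $\Sigma$. Cauchy's estimates applied to \eqref{d} yield the expansion of $n$, and also
\begin{equation}\label{nder}
(\ka\partial_\ka)^jn=\Ns\Big((-1)^j\frac\nu\ka+\gamma\ka\log\frac1\ka\Big)+O\Big(\frac{\mu(\ka)}{\log(1/\ka)}\Big),\qquad j=1,2 .
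\end{equation}
So $(\ka\partial_\ka)^2n\asymp\mu$, and $n$ is strictly convex in $\log\ka$. If $\nu=0$, then $n'>0$. If $\nu>0$, then $n'(\nu)<0<n'(\ka_1)$, so there is a unique critical point $\ka_c$. There
\[
\nu=\big(1+O(1/\log(1/\ka_c))\big)\,\gamma\ka_c^2\log(1/\ka_c),
\]
which gives \eqref{fold}.

We note one more consequence for later use. The function $\mu$ changes by a bounded factor when $\log\ka$ changes by one. Integrating $(\ka\partial_\ka)^2n\asymp\mu$ twice therefore gives
\begin{equation}\label{gap}
n(\ka)-\Nt\gtrsim\mu(\ka)\tau(\ka)^2,\qquad\tau(\ka):=\min\big(1,|\log(\ka/\ka_c)|\big).
\end{equation}

\subsection{Proof of part 3 of Theorem~\ref{thm:branch}}
We have shown that $L_\ka$ has one negative eigenvalue and trivial kernel. Since $\psi_\ka>0$, the operator $H_\alpha+\ka^2-\psi_\ka^2$ is nonnegative, with kernel spanned by $\psi_\ka$. Both operators have essential spectrum $[\ka^2,\infty)$. Under these conditions $\psi_\ka$ is orbitally stable if $n'(\ka)>0$ and unstable if $n'(\ka)<0$ \cite{GSS,W86}. Part 2 determines the sign of $n'$. \qed

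\section{The excitation threshold is the scattering threshold}\label{sec:scat}

In this section $\nu>0$, and we write $\psi_c=\psi_{\ka_c}$.

\begin{thm}[Sharp scattering threshold]\label{thm:scat}
There are $\eta,\nu_0>0$, depending only on $V$, such that the following holds for $0<\nu\le\nu_0$. Let $\Psi$ solve \eqref{nls} with data $\Psi_0\in H^1(\R^3)$ satisfying $\|\nabla\Psi_0\|_2\le\eta$.
\begin{enumerate}
\item If $\N[\Psi_0]<\Nt$, then $\Psi$ is global and scatters as $t\to\pm\infty$.
\item If $\N[\Psi_0]=\Nt$, then $\Psi$ is global. Either it scatters as $t\to+\infty$, or
\[
\lim_{T\to\infty}\frac1T\int_0^T\inf_\theta\|\Psi(t)-e^{i\theta}\psi_c\|_2^2\,dt=0 .
\]
The same alternative holds as $t\to-\infty$.
\item The threshold is sharp: $\|\nabla\psi_c\|_2<\eta$, and every $H^1$ neighborhood of $\psi_c$ contains a nonempty open set of data whose solutions are global and do not scatter.
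\end{enumerate}
\end{thm}

\begin{rem}
Some bound on the gradient is necessary, since concentrated data of arbitrarily small mass can blow up. The point is that $\eta$ does not depend on $\alpha$, whereas $\|\nabla\psi_c\|_2\asymp\ka_c^{1/2}\to0$ as $\alpha\uparrow\alpha_\star$. Part 1 shows that among states with gradient at most $\eta$ there is no nonlinear bound state of mass below $\Nt$, positive or not. It also shows that $\psi_c$ is unstable, as expected from \cite{CP}.
\end{rem}

The proof has three ingredients. We adapt the dilation field to $\ph$, which makes the virial functional close to $2\Ham$. We add a rank-two term that makes $\psi_c$ a critical point of this functional; this is possible precisely because $n'(\ka_c)=0$. The result is positive up to a local error, and local smoothing makes that error small on average in time. Together these give a Liouville theorem for invariant measures, from which scattering follows.

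By \eqref{fold}, we may use freely that
\begin{equation}\label{scales}
\ka_c^2=o(1)\,\nu,\qquad\nu\le\ka_c^{3/2}.
\end{equation}

\subsection{A trapping region}
Let
\[
\K=\{u\in H^1:\ \|u\|_{\ka_1}^2\le2d(\ka_1),\ \ \N[u]\le\Nt\}.
\]
This set is weakly compact in $H^1$. By \eqref{sob} and \eqref{coer}, on $\K$ we have
\[
\|u\|_4^4\le2d(\ka_1),\qquad Q[u]\le(2+o(1))\Ns\ka_1^2,\qquad\|\nabla u\|_2^2\lesssim\ka_1 .
\]

\begin{lem}\label{lem:trap}
There is $\eta>0$, independent of $\nu$, such that every solution with $\|\nabla\Psi_0\|_2\le\eta$ and $\N[\Psi_0]\le\Nt$ is global and stays in $\K$.
\end{lem}

\begin{proof}
This is a potential well argument as in \cite{PS}. By \eqref{d} and \eqref{fold},
\[
d(\ka_1)-\ka_1^2\Nt\ge\tfrac14\Ns\gamma\ka_1^3\log(1/\ka_1).
\]
For small $\eta$ we thus have $\Ham[\Psi_0]+\ka_1^2\N[\Psi_0]<d(\ka_1)$ and $\|\Psi_0\|_4^4<2d(\ka_1)$. By Lemma~\ref{lem:BE} and the conservation laws, $\|\Psi(t)\|_4^4$ never reaches $2d(\ka_1)$. Hence $\|\Psi(t)\|_{\ka_1}^2=\Ham+\ka_1^2\N+\frac12\|\Psi(t)\|_4^4<2d(\ka_1)$.
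\end{proof}

To each $u\in\K$ we attach a number $\ka$, a decomposition $u=\psi+\eps$, and a quantity $\Gamma[u]\ge0$. First multiply $u$ by a phase so that $q(u)\ge0$, leaving $u$ unchanged if $q(u)=0$.

\emph{Type I: $\|u\|_4^4\ge2d(\nu)$.} Since $d'>0$, there is a unique $\ka\in[\nu,\ka_1]$ with $\|\psi_\ka\|_4=\|u\|_4$. Put
\[
\psi=\psi_\ka,\qquad\Gamma[u]=\|\eps\|_\ka^2+\ka^2\big(n(\ka)-\N[u]\big).
\]

\emph{Type II: $\|u\|_4^4<2d(\nu)$.} Put $\ka=\nu$, $\psi=0$ and $\Gamma[u]=Q[u]$.

The function $\Gamma$ is Borel and bounded, and it vanishes only at $0$ and on the circle $\{e^{i\theta}\psi_c\}$. For both types,
\begin{equation}\label{both}
Q[\eps]\le\Gamma,\qquad Q[\eps]\lesssim\ka_1^2,\qquad|q(\eps)|^2\lesssim\min(\ka,\Gamma/\ka),\qquad\|\nabla\psi\|_2^2\lesssim\ka .
\end{equation}
For type I, let $\beta=\ka^{3/2}+\ka^{1/2}\ka_c+\nu\ka^{1/4}$. By \eqref{scales},
\[
\beta^2=o(1)\big(\nu\ka+\ka^3\log(1/\ka)\big)=o(1)\,\ka^2\mu(\ka).
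\]
Therefore \eqref{gap} gives
\begin{equation}\label{key}
\beta\,\tau(\ka)\le o(1)\,\Gamma^{1/2}.
\end{equation}
This is where the logarithm of Section~\ref{sec:heur} enters the dynamics.

\subsection{A virial functional adapted to the resonance}
Define the vector field
\[
X(x)=\frac{x}{\ph(x)^2}\int_0^1t^2\ph(tx)^2\,dt,\qquad\text{so that}\qquad\dv(\ph^2X)=\ph^2 .
\]
With $\Phi=4\pi|x|^2\ph^2$ we have $X=x\,\Phi^{-1}\int_0^1\Phi(tx)\,dt$. So \eqref{phi} gives
\begin{equation}\label{X}
|\nabla X-I|\lesssim\jx^{-1}\log(2+|x|)\lesssim\jx^{-2/3}.
\end{equation}
Integrating the identity $\dv(\ph^4X)=2\ph^4-\ph^4\dv X$ gives
\begin{equation}\label{cancel}
\int(\dv X-2)\,\ph^4=0 .
\end{equation}
Let
\[
K[u]=2\Re\int(\nabla X)Du\cdot\overline{Du}-\delta\int V|u|^2-2\delta\Re\int V\bar u\,X\cdot Du-\frac12\int(\dv X)|u|^4 .
\]

We call a Borel probability measure $\mathfrak m$ \emph{invariant} if it is carried by a bounded subset of $H^1$ that the flow maps into itself for $t\ge0$, and is preserved by these maps.

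\begin{lem}\label{lem:vir}
If $\mathfrak m$ is invariant, then $\int K\,d\mathfrak m=0$. In particular $K[\psi_\ka]=0$.
\end{lem}

\begin{proof}
For a real antisymmetric operator $\mathsf B$, solutions of \eqref{nls} formally satisfy
\begin{equation}\label{comm}
\frac d{dt}\Im\int\bar u\,\mathsf Bu=2\Re\big\langle H_\alpha u-|u|^2u,\overline{\mathsf Bu}\big\rangle .
\end{equation}
Let $\chi\in C_c^\infty$ equal $1$ near the origin. For large $R$ put $X_R=\chi(x/R)X$ and
\[
g_R=\ph^{-2}\dv(\ph^2X_R)=\chi(x/R)+R^{-1}X\cdot\nabla\chi(x/R).
\]
Take $\mathsf Bu=X_R\cdot\nabla u+\frac12(\dv X_R)u=X_R\cdot Du+\frac12g_Ru$. With $u=\ph w$, one integration by parts gives
\begin{align*}
2\Re\langle H_\star u,\overline{\mathsf Bu}\rangle&=2\Re\int\ph^2\,\nabla\bar w\cdot\nabla\big(X_R\cdot\nabla w+\tfrac12g_Rw\big)\\
&=2\Re\int(\nabla X_R)Du\cdot\overline{Du}+\Re\int u\,\nabla g_R\cdot\overline{Du}.
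\end{align*}
So the right side of \eqref{comm} is the functional $K_R$ obtained from $K$ by replacing $X$ with $X_R$ and adding the last integral. The computation is valid for $H^2$ solutions. Its time-integrated form extends to $H^1$ solutions by continuous dependence.

Integrate over $0\le t\le1$ and against $\mathfrak m$. Invariance gives $\int K_R\,d\mathfrak m=0$. Since $\nabla X_R$ is uniformly bounded and $|\nabla g_R|\lesssim R^{-1}$, dominated convergence applies as $R\to\infty$. For the last claim, use the uniform measure on $\{e^{i\theta}\psi_\ka\}$.
\end{proof}

Write $K=2\Ham+S$ and $S=S_1+S_2+S_3$, where
\begin{gather*}
S_1[u]=2\Re\int(\nabla X-I)Du\cdot\overline{Du},\qquad S_2[u]=\delta\int V|u|^2-2\delta\Re\int V\bar u\,X\cdot Du,\\
S_3[u]=-\frac12\int(\dv X-2)|u|^4 .
\end{gather*}
For real $\ka$, the derivative of $S$ at $\psi_\ka$ is $f\mapsto2\Re\langle\mathcal S_\ka,f\rangle$, where
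\begin{align*}
\langle\mathcal S_\ka,f\rangle={}&\int(\nabla X+\nabla X^{T}-2I)D\psi_\ka\cdot Df-\int(\dv X-2)\psi_\ka^3f\\
&+\delta\int V\big(\psi_\ka f-\psi_\ka X\cdot Df-fX\cdot D\psi_\ka\big).
\end{align*}
This formula defines a holomorphic map $\Sigma\to H^{-1}$.

\begin{lem}\label{lem:S}
For $\ka\in\Sigma$, $\ |\langle\mathcal S_\ka,f\rangle|\lesssim k^{3/2}\|Df\|_2+(k^2+\nu k^{1/2})|q(f)|$.
\end{lem}

\begin{proof}
By \eqref{X} and \eqref{psibounds}, the first integral is $O(k^{3/2}\|Df\|_2)$. By \eqref{coer}, the last is $O(\nu k^{1/2}(|q(f)|+\|Df\|_2))$.

In the remaining integral write $f=q(f)\ph+z$. The contribution of $z$ is at most $C\|\psi_\ka\|_{18/5}^3\|z\|_6\lesssim k^{3/2}\|Df\|_2$. By \eqref{cancel}, the coefficient of $q(f)$ is bounded by a constant times
\[
|a_\ka|^3\int|\ph_\ka^3-\ph^3|\,\ph+\int|\psi_\ka^3-u_\ka^3|\,\ph\lesssim k^{5/2}\log\tfrac1k+k\|v_\ka\|_4\lesssim k^2 .\qedhere
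\]
\end{proof}

\subsection{The correction at the turning point}
Let $\xi=-L_{\ka_c}^{-1}\mathcal S_{\ka_c}$. It is real, and $\|\xi\|_{\ka_c}\lesssim\ka_c^{3/2}$ by Lemma~\ref{lem:S} and \eqref{scales}. We have $L_\ka\partial_\ka\psi_\ka=-2\ka\psi_\ka$. Lemma~\ref{lem:vir} gives $S[\psi_\ka]=-2\Ham[\psi_\ka]$. Hence, at $\ka=\ka_c$,
\[
2\ka_c\langle\xi,\psi_c\rangle=\langle\mathcal S_\ka,\partial_\ka\psi_\ka\rangle=-\frac d{d\ka}\Ham[\psi_\ka]=\ka_c^2\,n'(\ka_c)=0 .
\]
Therefore the real antisymmetric operator
\[
\mathsf Cf=\Nt^{-1}\big(\langle\psi_c,f\rangle\,\xi-\langle\xi,f\rangle\,\psi_c\big)
\]
satisfies $\mathsf C\psi_c=\xi$. Define
\[
J[u]=2\Re\big\langle H_\alpha u-|u|^2u,\overline{\mathsf Cu}\big\rangle .
\]
By \eqref{comm}, $\int J\,d\mathfrak m=0$ for every invariant $\mathfrak m$. By antisymmetry, $J$ is unchanged if $H_\alpha$ is replaced by $H_\alpha+\ka^2$ with $\ka$ real.

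\begin{lem}\label{lem:C}
$\|\mathsf Cf\|_{\ka_c}\lesssim\ka_c^{3/2}\|f\|_2$ and $\|\mathsf Cf\|_{\ka_c}\lesssim\ka_c^{1/2}Q[f]^{1/2}+\ka_c|q(f)|$.
\end{lem}

\begin{proof}
The first bound follows from $\|\psi_c\|_{\ka_c}\lesssim\ka_c$ and $\|\xi\|_{\ka_c}\lesssim\ka_c^{3/2}$. For the second, let $[f]=Q[f]^{1/2}+\ka_c^{1/2}|q(f)|$, so that $\|f\|_6\lesssim\ka_c^{-1/2}[f]$. The equations for $\psi_c$ and $\xi$ give
\[
\ka_c^2\langle\psi_c,f\rangle=\langle-H_\alpha\psi_c+\psi_c^3,f\rangle,\qquad\ka_c^2\langle\xi,f\rangle=\langle-H_\alpha\xi+3\psi_c^2\xi-\mathcal S_{\ka_c},f\rangle .
\]
Use Cauchy--Schwarz for $Q$, H\"older's inequality with exponents $\frac{18}5,\frac{18}5,\frac{18}5,6$, and Lemma~\ref{lem:S}. The two right sides are $O(\ka_c[f])$ and $O(\ka_c^{3/2}[f])$ respectively. Hence $\|\mathsf Cf\|_{\ka_c}\lesssim\ka_c^{1/2}[f]$.
\end{proof}

\subsection{Positivity up to a local error}
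By \eqref{X}, we may fix $\rho$, depending only on $V$, so that $\nabla X-I$ has operator norm at most $\frac1{64}$ outside $B_\rho$. Define the seminorm
\[
P[f]=\Big\|Df-\frac{q(f)}{q(\psi_c)}D\psi_c\Big\|_{L^2(B_\rho)} .
\]
By \eqref{psibounds},
\begin{equation}\label{PD}
\big|P[f]-\|Df\|_{L^2(B_\rho)}\big|\lesssim\ka_c|q(f)| .
\end{equation}
For $f=\psi_\ka$, the function inside the norm is holomorphic in $\ka$. It has norm $O(k^{3/2}+k^{1/2}\ka_c)$ and vanishes at $\ka_c$. The Schwarz lemma on the disc $|\ka-\ka_c|\le\ka_c/4$ then gives $P[\psi_\ka]\lesssim\beta\tau(\ka)$. Outside this disc the same bound holds because $\tau\gtrsim1$. From \eqref{key}, \eqref{both} and \eqref{scales} we conclude that, for both types,
\begin{equation}\label{Psmall}
P[\psi]+\ka_c\big(|q(\eps)|+\|\nabla\eps\|_2\big)\le o(1)\,\Gamma^{1/2}.
\end{equation}

\begin{prop}\label{prop:pos}
There is $C_0$, depending only on $V$, such that
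\[
K[u]+J[u]\ge\tfrac18\Gamma[u]-C_0P[u]^2\qquad\text{for all }u\in\K .
\]
\end{prop}

\begin{proof}
All of $K,J,P$ are phase invariant, so we may assume $q(u)\ge0$. It suffices to prove
\begin{equation}\label{goal}
K[u]+J[u]\ge\tfrac14\Gamma+S_1[\eps].
\end{equation}
Indeed, $\|D\eps\|_2^2\le2\Gamma$, so $S_1[\eps]\ge-\frac1{16}\Gamma-C\|D\eps\|^2_{L^2(B_\rho)}$. Moreover $\|D\eps\|_{L^2(B_\rho)}\le P[u]+o(1)\Gamma^{1/2}$, by \eqref{PD} and \eqref{Psmall}.

\emph{Type I.} Lemma~\ref{lem:BE} gives $\Ham[u]-\Ham[\psi]=(1+o(1))\Gamma$. Since $\|\eps\|_4\lesssim\ka^{-1/4}\|\eps\|_\ka$ and $\nu\le\ka$, both $S_2[\eps]$ and the terms of $S_3[\psi+\eps]$ of order at least two in $\eps$ are $O(\ka^{1/2}\|\eps\|_\ka^2)$. As $K[\psi]=0$, we get
\[
K[u]=(2+o(1))\Gamma+S_1[\eps]+2\Re\langle\mathcal S_\ka,\eps\rangle .
\]
It remains to show that
\begin{equation}\label{linear}
\big|2\Re\langle\mathcal S_\ka,\eps\rangle+J[u]\big|\le o(1)\,\Gamma .
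\end{equation}
Let $G=(H_\alpha+\ka^2)u-|u|^2u$. Then $J[u]=2\Re\langle G,\overline{\mathsf Cu}\rangle$. Subtracting the equation for $\psi$ gives
\[
\|G\|_{\ka,*}\lesssim\|\eps\|_\ka,\qquad\Re G=L_\ka\Re\eps+O(\psi|\eps|^2+|\eps|^3).
\]

Suppose first that $|\ka-\ka_c|\le\ka_c/8$. Lemma~\ref{lem:C} gives
\[
\|\mathsf C\eps\|_\ka\lesssim\ka^{1/2}\|\eps\|_\ka,\qquad\|\mathsf C\psi\|_\ka\lesssim\ka^{3/2},\qquad\|\mathsf C\psi\|_4\lesssim\ka .
\]
Since $\mathsf C\psi$ is real,
\[
2\Re\langle\mathcal S_\ka,\eps\rangle+J[u]=2\Re\langle Z_\ka,\eps\rangle+O(\ka^{1/2}\|\eps\|_\ka^2),\qquad Z_\ka=\mathcal S_\ka+L_\ka\mathsf C\psi_\ka .
\]
On the disc $|\ka-\ka_c|\le\ka_c/4$ the map $Z_\ka$ is holomorphic, with $\|Z_\ka\|_{\ka_c,*}\lesssim\ka_c^{3/2}$. By the choice of $\xi$, it vanishes at $\ka_c$. The Schwarz lemma gives $\|Z_\ka\|_{\ka,*}\lesssim\beta\tau(\ka)$, and \eqref{linear} follows from \eqref{key}.

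Suppose next that $|\ka-\ka_c|>\ka_c/8$. Then $\tau\gtrsim1$, so $\beta\le o(1)\Gamma^{1/2}$. Lemma~\ref{lem:S} and $|q(\eps)|\lesssim\|\eps\|_4\lesssim\ka^{-1/4}\|\eps\|_\ka$ give $|\langle\mathcal S_\ka,\eps\rangle|\lesssim\beta\|\eps\|_\ka$. Also $|J[u]|\lesssim\|\eps\|_\ka\|\mathsf Cu\|_\ka$. If $\ka>\ka_c$, the first bound in Lemma~\ref{lem:C} gives
\[
\|\mathsf Cu\|_\ka\le(\ka/\ka_c)\|\mathsf Cu\|_{\ka_c}\lesssim\ka\ka_c^{1/2}\le\beta .
\]
If $\ka<\ka_c$, the second bound gives
\[
\|\mathsf Cu\|_\ka\le\|\mathsf Cu\|_{\ka_c}\lesssim\ka_c^{1/2}(\ka+\|\eps\|_\ka)+\ka_c\ka^{1/2}\lesssim\beta+\ka_c^{1/2}\|\eps\|_\ka .
\]
In either case \eqref{linear} follows.

\emph{Type II.} We may assume $u\ne0$. Write $q=q(u)$ and $s=\Nt^{-1/2}\|Du\|_2$. Then $0<s<2\ka_1$ and $\|Du\|_2^2+s^2\|u\|_2^2\le2\|Du\|_2^2$. Apply Lemma~\ref{lem:lin}(3),(4) for the operator $H_\star$ and the parameter $s$. This gives
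\[
|q|^2\le(2+o(1))\Nt^{1/2}\|Du\|_2,\qquad\|u-q\ph_s\|_4\lesssim s^{3/4}.
\]
Since $\|\ph_s-\ph\|_4\lesssim s^{1/4}$, we also have $\|u-q\ph\|_4\lesssim s^{3/4}$ and $\|u\|_4\lesssim s^{1/2}$. By \eqref{cancel},
\[
\frac12\int(\dv X)|u|^4=m|q|^4+O(s^{9/4}).
\]
Together with \eqref{coer} and \eqref{Qexp}, this yields
\[
K[u]=2\|Du\|_2^2+\nu|q|^2-m|q|^4+S_1[u]+o(1)Q[u].
\]

We bound $m|q|^4$ in two ways. Since $2m\Nt=1+o(1)$,
\[
m|q|^4\le(2+o(1))\|Du\|_2^2 .
\]
Since $\|u\|_4^4<2d(\nu)=(4+o(1))\nu^2/m$,
\[
m|q|^4=m^{1/2}|q|^2\|u\|_4^2+O(s^{9/4})\le2\nu|q|^2+o(1)Q[u].
\]
Taking two thirds of the first bound and one third of the second, we find
\[
K[u]\ge\big(\tfrac13-o(1)\big)Q[u]+S_1[u].
\]

Finally, $\|u\|_4^3\lesssim\nu^{1/2}Q[u]^{1/2}$ and $\|\mathsf Cu\|_4\lesssim\ka_c^{-1/2}\|\mathsf Cu\|_{\ka_c}$. By Lemma~\ref{lem:C}, \eqref{Qexp} and \eqref{scales},
\[
|J[u]|\lesssim Q[u]^{1/2}\|\mathsf Cu\|_{\ka_c}\lesssim\big(\ka_c^{1/2}+\ka_c\nu^{-1/2}\big)Q[u]=o(1)Q[u].
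\]
This proves \eqref{goal}.
\end{proof}

\subsection{The local error is small on average}

\begin{prop}\label{prop:avg}
There is $T$, depending only on $V$, such that the solution $u(t)$ with data $u\in\K$ exists on $[0,T]$ and satisfies
\[
\frac1T\int_0^TP[u(t)]^2\,dt\le\frac{\Gamma[u]}{16C_0}.
\]
\end{prop}

\begin{proof}
Take $T$ from Lemma~\ref{lem:rage} with $\sigma=(128C_0)^{-1}$. This choice precedes that of $\ka_1$. On $[0,T]$ let $\|f\|_{\mathcal X}=\|\nabla f\|_{L^\infty_tL^2_x}+\|\nabla f\|_{L^2_tL^6_x}$. Since $\|\nabla(Vf)\|_2\lesssim\|\nabla f\|_2$, the free Strichartz estimates and Gronwall's inequality give
\[
\|f\|_{\mathcal X}\le C_T\big(\|\nabla f(0)\|_2+\|\nabla(i\partial_t-H_\alpha)f\|_{L^1_tL^2_x}\big).
\]
The inequality $\|f\|_\infty^2\lesssim\|f\|_6\|\nabla f\|_6$ gives $\|f_1f_2f_3\|_{L^1_tH^1_x}\le C_T\prod\|f_j\|_{\mathcal X}$.

Both $u(t)$ and $\psi(t)=e^{i\ka^2t}\psi$ solve \eqref{nls}, with initial gradients $O(\ka_1^{1/2})$. For small $\ka_1$, a continuity argument shows that $u(t)$ exists on $[0,T]$. It also shows that $\eps(t)=u(t)-\psi(t)$ satisfies
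\[
\|\psi(\cdot)\|_{\mathcal X}\le C_T\|\nabla\psi\|_2,\qquad\|\eps(\cdot)\|_{\mathcal X}\le C_T\|\nabla\eps\|_2 .
\]
Now treat $\delta V\eps(t)$ and the cubic terms as sources for the evolution $e^{-itH_\star}$. By \eqref{coer} and \eqref{both},
\[
\sup_{[0,T]}\big\|\eps(t)-e^{-itH_\star}\eps\big\|_{H^1}\le C_T\big(\ka+\|\nabla\eps\|_2^2\big)\|\nabla\eps\|_2\le C_T\ka_1^{1/2}\Gamma^{1/2}.
\]
Also $|q(\eps(t))|\le C_T\|\nabla\eps\|_2$. Hence \eqref{PD} and \eqref{Psmall} give
\[
P[u(t)]\le P[\psi]+P[\eps(t)]\le\|De^{-itH_\star}\eps\|_{L^2(B_\rho)}+C_T\,o(1)\,\Gamma^{1/2}.
\]
Square, average in $t$, and use Lemma~\ref{lem:rage} together with $\|D\eps\|_2^2\le2\Gamma$.
\end{proof}

\begin{prop}[Liouville theorem]\label{prop:liou}
Every invariant measure $\mathfrak m$ carried by $\K$ is carried by $\{0\}\cup\{e^{i\theta}\psi_c\}$.
\end{prop}

\begin{proof}
Invariance and Proposition~\ref{prop:avg} give $\int P^2\,d\mathfrak m\le(16C_0)^{-1}\int\Gamma\,d\mathfrak m$. By Proposition~\ref{prop:pos},
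\[
0=\int(K+J)\,d\mathfrak m\ge\frac1{16}\int\Gamma\,d\mathfrak m .\qedhere
\]
\end{proof}

\subsection{A scattering criterion}\label{sec:crit}
From now on $\alpha$ is fixed, and constants may depend on it. Give $\K$ a metric $\operatorname{dist}$ that induces the weak $H^1$ topology. The flow is weakly continuous in the following sense. A sequence of solutions with values in $\K$ has time derivatives bounded in $H^{-1}$. A subsequence therefore converges in $\operatorname{dist}$, locally uniformly in time. By Rellich's theorem the limit solves \eqref{nls}, and by uniqueness it is determined by its value at one time.

The next lemma is modeled on the criteria of Tao \cite{Tao} and Dodson--Murphy \cite{DM} for radial solutions. Here smallness in $L^3$ takes the place of radial symmetry.

\begin{lem}\label{lem:crit}
Suppose $\Psi(t)\in\K$ for all $t\ge0$, and $\Psi(s_n)\rightharpoonup0$ for some $s_n\to\infty$. Then $\Psi$ scatters as $t\to+\infty$.
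\end{lem}

\begin{proof}
Write $H=H_\alpha$ and $F(v)=|v|^2v$, and let $B$ be a ball containing the support of $V$.

\emph{Step 1.} For $v\in\K$ we have $\|F(v)\|_1+\|F(v)\|_2\lesssim\|v\|_6^{3/2}$. By the dispersive estimate,
\[
\omega(t,v):=\|v\|_6^{-1}\|e^{-itH}F(v)\|_{L^2(B)}\lesssim\langle t\rangle^{-3/2}\|v\|_6^{1/2},
\]
where $\omega(t,0)=0$. We claim that
\begin{equation}\label{omega}
\int_0^\infty\omega(t,v_n)\,dt\to0\qquad\text{if }v_n\in\K\text{ and }v_n\rightharpoonup0 .
\end{equation}
This is clear along subsequences with $\|v_n\|_6\to0$. Along subsequences with $\|v_n\|_6$ bounded below, note that $F(v_n)\rightharpoonup0$ in $L^2$. By \eqref{ls} and the Aubin--Lions lemma, $g\mapsto e^{-itH}g$ is compact from $L^2$ to $L^2([0,T']\times B)$ for each $T'$. The contribution of $t>T'$ is uniformly small. This proves \eqref{omega}.

\emph{Step 2.} There are $\varrho,C>0$ such that, for every bounded interval $I\subset[0,\infty)$,
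\begin{equation}\label{boot}
\sup_{t\in I}\operatorname{dist}(\Psi(t),0)\le\varrho\quad\Longrightarrow\quad\|\Psi\|_{L^2(I;L^6)}\le C .
\end{equation}
To see this, note that $\|F(\Psi)\|_{6/5}\le\|\Psi\|_3^2\|\Psi\|_6\le C\ka_1^{1/2}\|\Psi\|_6$, with a constant independent of $\alpha$. The \emph{free} endpoint Strichartz estimate, with $\alpha V\Psi$ as a source, therefore absorbs the cubic term:
\[
\|\Psi\|_{L^2(I;L^6)}\le C+C\|\Psi\|_{L^2(I\times B)} .
\]
Duhamel's formula and the Strichartz estimate for $e^{-itH}$ give
\[
\|\Psi\|_{L^2(I\times B)}\le C+\Big\|\int_{s\in I,\,s<t}\omega(t-s,\Psi(s))\,\|\Psi(s)\|_6\,ds\Big\|_{L^2_t(I)} .
\]
The kernel $\omega(t-s,\Psi(s))$ has bounded integrals in $s$. By \eqref{omega}, its integrals in $t$ are as small as we wish when $\varrho$ is small. Schur's test then yields \eqref{boot}.

\emph{Step 3.} We claim that $\operatorname{dist}(\Psi(t),0)\le\varrho$ for all large $t$. If not, then for large $n$ there is a first time $t_n>s_n$ with $\operatorname{dist}(\Psi(t_n),0)=\varrho$. Weak continuity of the flow forces $t_n-s_n\to\infty$. Along a subsequence, $\Psi(t_n+\cdot)$ converges weakly to a solution $v$ on $(-\infty,0]$ with $v(0)\ne0$. By \eqref{boot}, $v\in L^2((-\infty,0];L^6)$, so $F(v)\in L^2_tL^{6/5}_x$. Hence $v_-=\lim_{t\to-\infty}e^{itH}v(t)$ exists in $L^2$, and
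\[
v(0)=v_-+i\int_{-\infty}^0e^{isH}F(v(s))\,ds,\qquad\|v_-\|_2=\|v(0)\|_2 .
\]
On the other hand,
\[
\Psi(t_n)=e^{-it_nH}\Psi(0)+i\int_{-t_n}^0e^{isH}F(\Psi(t_n+s))\,ds .
\]
Pair this with a function in $C_c^\infty$. The first term tends to zero. The integrand converges pointwise and is $O(\langle s\rangle^{-3/2})$. Passing to the limit gives $v_-=0$, a contradiction.

\emph{Step 4.} By Steps 2 and 3, $\Psi\in L^2([0,\infty);L^6)$. Since $\|F(\Psi)\|_{W^{1,6/5}}\lesssim\|\Psi\|_6^2\|\Psi\|_{H^1}$, we have $F(\Psi)\in L^2_tW_x^{1,6/5}$. By the dual Strichartz estimate, $\int_0^\infty e^{isH}F(\Psi(s))\,ds$ converges in $H^1$. Thus $\Psi$ scatters.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:scat}}
By time reversal it suffices to consider $t\to+\infty$. In parts 1 and 2, Lemma~\ref{lem:trap} shows that $\Psi$ is global and stays in $\K$. The weak closure of $\{\Psi(t):t\ge0\}$ is a compact metric space on which \eqref{nls} defines a continuous semiflow. The weak and norm topologies have the same Borel sets. By the Krylov--Bogolyubov argument, the measures $\frac1T\int_0^T\delta_{\Psi(t)}\,dt$ have limit points as $T\to\infty$. Every such limit $\mathfrak m$ is invariant, and is carried by the set $\Omega$ of weak limit points of $\Psi(t)$ as $t\to\infty$.

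If $\N[\Psi_0]<\Nt$, then $\Omega$ contains no point $e^{i\theta}\psi_c$. Proposition~\ref{prop:liou} forces $0\in\Omega$, and $\Psi$ scatters by Lemma~\ref{lem:crit}. This proves part 1.

If $\N[\Psi_0]=\Nt$ and $\Psi$ does not scatter, then $0\notin\Omega$. Every $\mathfrak m$ is then carried by $\{e^{i\theta}\psi_c\}$. The weakly continuous function $v\mapsto2\Nt-2|\langle\psi_c,v\rangle|$ vanishes on this circle. At $v=\Psi(t)$ it equals $\inf_\theta\|\Psi(t)-e^{i\theta}\psi_c\|_2^2$. This proves part 2.

For part 3, note that $\|\nabla\psi_c\|_2\lesssim\ka_c^{1/2}<\eta$ once $\nu_0$ is small. The states $\psi_\ka$ with $\ka>\ka_c$ are orbitally stable and converge to $\psi_c$ as $\ka\downarrow\ka_c$. A solution that stays close to the orbit of one of them is global. It cannot scatter, because scattering solutions tend weakly to zero. \qed

\section{Discussion and future directions}\label{sec:disc}
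In three dimensions, a resonance near zero energy makes the supercritical cubic equation behave like an $L^2$-critical one, with critical mass $\Ns$. A logarithmic correction of fixed sign then creates stable states. The least mass of these states separates scattering from trapping.

\begin{enumerate}
\item \textbf{Weak coupling.} Our theorems concern $\alpha$ near $\alpha_\star$, and some such restriction is needed. Suppose $V\in C^2$, let $0\ne\psi\in H^1$, and put $e(\lambda)=\Ham[\lambda^{3/2}\psi(\lambda\,\cdot)]$. Then
\[
e''(1)-2e'(1)=-2\|\nabla\psi\|_2^2+\alpha\int\big(4x\cdot\nabla V+x\cdot(\nabla^2V)x\big)|\psi|^2 .
\]
By Hardy's inequality this is negative when $\alpha$ is small. So for small $\alpha$ the energy has no local minimizer at any fixed positive mass. It is open whether the couplings that admit stable states always form an interval.

\item \textbf{Asymptotic stability.} We have proved orbital stability only. Near the turning point one expects a slow internal oscillation that couples to radiation through high harmonics. Whether trapped solutions relax to a single $\psi_\ka$ remains open.

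\item \textbf{Other turning points.} The corrector $\mathsf C$ exists whenever $n'=0$ and the linearized operator is invertible. It would be interesting to know whether it can be used to reach the least massive soliton in problems with no small parameter.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{ADFT} R. Adami, G. Dell'Antonio, R. Figari, A. Teta, \emph{The Cauchy problem for the Schr\"odinger equation in dimension three with concentrated nonlinearity}, Ann. Inst. H. Poincar\'e C 20 (2003), 477--500.
\bibitem{ANO} R. Adami, D. Noja, C. Ortoleva, \emph{Orbital and asymptotic stability for standing waves of a NLS equation with concentrated nonlinearity in dimension three}, J. Math. Phys. 54 (2013), 013501.
\bibitem{BE} G. Bianchi, H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.
\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Amer. Math. Soc., 2003.
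\bibitem{CP} A. Comech, D. Pelinovsky, \emph{Purely nonlinear instability of standing waves with minimal energy}, Comm. Pure Appl. Math. 56 (2003), 1565--1607.
\bibitem{CS} P. Constantin, J.-C. Saut, \emph{Local smoothing properties of dispersive equations}, J. Amer. Math. Soc. 1 (1988), 413--439.
\bibitem{DM} B. Dodson, J. Murphy, \emph{A new proof of scattering below the ground state for the 3D radial focusing cubic NLS}, Proc. Amer. Math. Soc. 145 (2017), 4859--4867.
\bibitem{GSS} M. Grillakis, J. Shatah, W. Strauss, \emph{Stability theory of solitary waves in the presence of symmetry, I}, J. Funct. Anal. 74 (1987), 160--197.
\bibitem{Hong} Y. Hong, \emph{Scattering for a nonlinear Schr\"odinger equation with a potential}, Commun. Pure Appl. Anal. 15 (2016), 1571--1601.
\bibitem{KT} M. Keel, T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.
\bibitem{KMV} R. Killip, J. Murphy, M. Visan, \emph{Cubic-quintic NLS: scattering beyond the virial threshold}, arXiv:2007.07406.
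\bibitem{KOPV} R. Killip, T. Oh, O. Pocovnicu, M. Visan, \emph{Solitons and scattering for the cubic-quintic nonlinear Schr\"odinger equation on $\R^3$}, Arch. Ration. Mech. Anal. 225 (2017), 469--548.
\bibitem{KS} M. Klaus, B. Simon, \emph{Coupling constant thresholds in nonrelativistic quantum mechanics, I}, Ann. Physics 130 (1980), 251--281.
\bibitem{MMS} S. Masaki, J. Murphy, J. Segata, \emph{Global dynamics below excited solitons for the non-radial NLS with potential}, arXiv:2204.03176.
\bibitem{MCMB} N. Moiseyev, L. D. Carr, B. A. Malomed, Y. B. Band, \emph{Transition from resonances to bound states in nonlinear systems: application to Bose--Einstein condensates}, J. Phys. B 37 (2004), L193--L200.
\bibitem{Nak} K. Nakanishi, \emph{Global dynamics below excited solitons for the nonlinear Schr\"odinger equation with a potential}, arXiv:1504.06532.
\bibitem{PS} L. E. Payne, D. H. Sattinger, \emph{Saddle points and instability of nonlinear hyperbolic equations}, Israel J. Math. 22 (1975), 273--303.
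\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics III: Scattering Theory}, Academic Press, 1979.
\bibitem{RW} H. A. Rose, M. I. Weinstein, \emph{On the bound states of the nonlinear Schr\"odinger equation with a linear potential}, Physica D 30 (1988), 207--218.
\bibitem{SK} J. P. Straley, E. B. Kolomeisky, \emph{Interacting bosons in a nearly-resonant potential well}, arXiv:cond-mat/0609706.
\bibitem{Tao} T. Tao, \emph{On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation}, Dyn. Partial Differ. Equ. 1 (2004), 1--48.
\bibitem{TW1} J. C. Turner, M. I. Weinstein, \emph{Resonance-induced nonlinear bound states}, arXiv:2510.19538.
\bibitem{TW2} J. C. Turner, M. I. Weinstein, \emph{Stability and instability analysis of resonance-induced nonlinear bound states}, arXiv:2610.01875.
\bibitem{W86} M. I. Weinstein, \emph{Lyapunov stability of ground states of nonlinear dispersive evolution equations}, Comm. Pure Appl. Math. 39 (1986), 51--67.
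\bibitem{W99} M. I. Weinstein, \emph{Excitation thresholds for nonlinear localized modes on lattices}, Nonlinearity 12 (1999), 673--691.
\bibitem{Yaj} K. Yajima, \emph{The $W^{k,p}$-continuity of wave operators for Schr\"odinger operators}, J. Math. Soc. Japan 47 (1995), 551--581.
\end{thebibliography}

\end{document}
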